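\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Nonuniqueness for the Robin problem in convex domains]
{Convexity does not imply uniqueness for the Lane--Emden equation with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Robin counterpart of Dancer's uniqueness conjecture for $-\Delta u=u^p$ is false in every dimension $n\geq 2$, for every subcritical exponent $p>1$ and every Robin parameter $\beta>0$. There are smooth, uniformly convex domains, symmetric in all coordinate directions, with several ground states and with arbitrarily many positive solutions, some of them having arbitrarily many peaks. Uniqueness also fails arbitrarily close to the Dirichlet problem: for each large $\beta$ we find a counterexample lying between two balls which do not depend on~$\beta$. In the plane, this contrasts with the recent proofs of uniqueness for the Dirichlet problem in all convex domains.
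\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Dancer \cite{D}, from 1988, asserts that the Lane--Emden equation $-\Delta u=u^p$ has only one positive solution with zero boundary values in a bounded convex domain $\Omega\subset\R^n$. Here, and in the whole paper, $n\geq2$ and $p$ is subcritical, that is,
\begin{equation}\label{subcrit}
p>1\qquad\text{and}\qquad (n-2)p<n+2.
\end{equation}
The conjecture holds in balls, by the symmetry theorem of Gidas, Ni, and Nirenberg~\cite{GNN}. In the plane, Dancer \cite{D} proved it for domains with two orthogonal axes of symmetry, and Lin \cite{L} proved the uniqueness of the solution of least energy. The planar case has just been completed by two groups of authors.

\begin{theorem}[\cite{CLPZZ,BCDT}]\label{thm:dir}
Let $\Omega\subset\R^2$ be a bounded convex domain and $p>1$.

Then, $-\Delta u=u^p$ has exactly one positive solution in $\Omega$ vanishing on $\partial\Omega$. Its superlevel sets are convex.
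\end{theorem}

We are concerned with the same question for the Robin problem
\begin{equation}\label{robin}
\left\{
\begin{array}{cl}
-\Delta u=u^p,\quad u>0 & \text{in }\Omega\\
u_\nu+\beta u=0 & \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
where $\beta>0$ and $\nu$ is the outer unit normal. The Dirichlet condition corresponds to $\beta=\infty$. Set
\begin{equation}\label{quot}
S_\beta(\Omega):=\inf_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}u^2\,d\HH^{n-1}}
{\left(\int_\Omega|u|^{p+1}\,dx\right)^{2/(p+1)}}.
\end{equation}
A {\it ground state} is a solution of \eqref{robin} which attains this infimum. Ground states exist by \eqref{subcrit}, and they satisfy
\begin{equation}\label{gs-energy}
\int_\Omega u^{p+1}\,dx=S_\beta(\Omega)^{\frac{p+1}{p-1}}.
\end{equation}

Chen, Grossi, and Li \cite{CGL} ask whether the solution of \eqref{robin} is unique for each $\beta>0$, and point out that the answer must depend on the shape of~$\Omega$. In a given smooth domain, uniqueness holds if $\beta$ is small enough (see the references in \cite{CGL}), and also if $p<p_0$ for some $p_0=p_0(\Omega,\beta)>1$ \cite[Theorem 1.1]{CGL}. In a given convex planar domain, the ground state is unique for $\beta$ large \cite[Theorem 1.4]{CGL}. For radial solutions in a ball, see \cite{CGL,LX}. In the opposite direction, Zhang and Shi \cite{ZS} constructed concentrating solutions in planar domains when both $p$ and $\beta$ are large.

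These results leave open whether convexity forces uniqueness, at least in some range of exponents. Our first theorem shows that there is no such range, even among symmetric domains and even for ground states. We call a domain {\it uniformly convex} if all principal curvatures of its boundary are positive.

\begin{theorem}\label{thm:many}
Let $n\geq 2$, $p$ satisfy \eqref{subcrit}, $\beta>0$, and $k\geq1$ be an integer.

Then, there exists a bounded, uniformly convex, $C^\infty$ domain $\Omega\subset\R^n$, symmetric with respect to each coordinate hyperplane, with the following properties.
\begin{itemize}
\item[(a)] Problem \eqref{robin} has $k$ different solutions $u_1,\dots,u_k$ such that, for each $i$, some superlevel set of $u_i$ has at least $i$ connected components.
\item[(b)] No ground state is even in $x_1$. In particular, there are at least two ground states.
\end{itemize}
\end{theorem}

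Thus, for $n=2$, neither conclusion of Theorem \ref{thm:dir} survives under the Robin condition, for any $p$ and any $\beta$. The same happens to the theorems of Dancer and of Lin quoted above.

Problem \eqref{robin} has the following scaling, which preserves ground states:
\begin{equation}\label{scaling}
\begin{gathered}
\text{if $u$ solves \eqref{robin} in $\Omega$ with parameter $\beta$, then}\\
\text{$s^{2/(p-1)}u(s\,\cdot)$ solves it in $s^{-1}\Omega$ with parameter $s\beta$.}
\end{gathered}
\end{equation}
Hence, closeness to the Dirichlet problem is measured by the product of $\beta$ and the inradius. This product is small for the domains of Theorem \ref{thm:many}. One might therefore expect uniqueness once $\beta$ is large and the domain stays between two fixed balls. Our second result shows that this is false too.

\begin{theorem}\label{thm:large}
Let $n\geq2$ and $p$ satisfy \eqref{subcrit}.

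Then, there exist positive constants $R$, $\beta_0$, and $c$, depending only on $n$ and $p$, for which the following holds. For every $\beta\geq\beta_0$ there is a uniformly convex $C^\infty$ domain $\Omega$ with
$$
B_1\subset\Omega\subset B_R
$$
in which \eqref{robin} has a solution $u$ that is not a ground state. In addition,
$$
\|u\|_{L^\infty(\Omega)}\geq c\,\beta^{2/(p-1)}.
$$
\end{theorem}

In particular, this class of domains admits no a priori bound uniform in $\beta$.

\begin{remark}
The domain in Theorem \ref{thm:large} depends on $\beta$. It is a cone of fixed shape (a triangle, if $n=2$) whose tip is cut off at a distance of order $1/\beta$, and which is then smoothed. We make no claim about a fixed domain as $\beta\to\infty$, about the ball, or about the Dirichlet problem for $n\geq3$.
\end{remark}

Let us describe the proofs. Consider a cylinder of radius $\eta\ll1$ and take $\beta=\eta/(n-1)$. For functions of the axial variable, the lateral boundary contributes exactly $\int_\Omega u^2$ to the numerator of \eqref{quot}, while the two ends make a negligible contribution. We are led to
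$$
-V''+V=V^p
$$
with {\it Neumann} conditions. An end of the cylinder, which would repel a peak under the Dirichlet condition, now attracts it, and there is room for periodic profiles. This gives Theorem \ref{thm:many}.

For Theorem \ref{thm:large} we keep one blunt end and let the cylinder open slowly into a cone of arbitrary length. The difficulty is that the Sobolev constant \eqref{quot} tends to zero with the length, and thus a perturbation argument in the energy space is not uniform. We conjugate the equation by a power of the radius of the cross section. A Hardy inequality then gives estimates which do not depend on the length.

The ingredients have well known precedents. The reduction of thin domains to lower dimensional problems was developed by Hale and Raugel \cite{HR}, and the continuation of nondegenerate solutions under singular changes of the domain by Dancer \cite{D}. That least energy solutions of the Neumann problem peak on the boundary is due to Ni and Takagi \cite{NT}. Conjugating by a slowly varying weight is a classical device for decay estimates; see Agmon \cite{A}. We will not need any result from these works.

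\bigskip

\noindent
{\bf Plan of the paper.} Section \ref{sect:energy} contains the estimates for the Robin energy in thin convex sets. In Section \ref{sect:profiles} we build solutions from one-dimensional profiles. Theorems \ref{thm:many} and \ref{thm:large} are proved in Sections \ref{sect:many} and \ref{sect:large}, respectively. The Appendix collects the facts that we use on the one-dimensional problem.

\section{The Robin energy of a thin convex set with a blunt end}
\label{sect:energy}

We write $x=(t,y)\in\R\times\R^{n-1}$, denote by $B'_\rho$ the ball of radius $\rho$ centered at the origin of $\R^{n-1}$, and set $b:=|B_1'|$. Given $\eta\in(0,1/8]$, we treat two situations at the same time:
\begin{itemize}
\item[(A)] $I=(0,L)$ for a fixed $L\geq2$, \ $M=L$, \ and $\sigma(t)\equiv1$;
\item[(B)] $I=(0,\infty)$, \ $M\in[1/\eta,\infty)$ is arbitrary, \ and $\sigma(t)=1+\eta t$.
\end{itemize}
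A smooth convex domain $D$ will be called {\it $\eta$-admissible} if
\begin{equation}\label{admissible}
\{\eta<t<M-\eta,\ |y|<\sigma(t)-\eta\}\subset D\subset\{0<t<M,\ |y|<\sigma(t)\}.
\end{equation}
Constants denoted by $C$ never depend on $\eta$, on $D$, or, in case (B), on $M$.

There are always uniformly convex admissible domains. Indeed, the two sets in \eqref{admissible} are $\{G<-\eta\}$ and $\{G<0\}$ for the convex function
$$
G:=\max\{-t,\ t-M,\ |y|-\sigma(t)\}.
$$
Let $G_\delta\geq G$ be its convolution with a radial mollifier at scale $\delta$. For $\delta$ small,
\begin{equation}\label{smoothD}
D=\left\{x\,:\,G_\delta(x)+\delta\,|x-(M/2,0)|^2<-\eta/2\right\}
\end{equation}
is admissible. It is smooth and uniformly convex, being a nonempty sublevel set of a smooth function with positive definite Hessian. In case (A), it is invariant under $t\mapsto L-t$ and under all orthogonal maps in $y$.

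To an admissible $D$ we associate the thin domain and the Robin parameter
\begin{equation}\label{thin}
\Omega_D:=\{(t,\eta y)\,:\,(t,y)\in D\},\qquad \beta_\eta:=\frac{\eta}{n-1}.
\end{equation}
Let $\nu=(\nu_t,\nu_y)$ be the outer normal to $\partial D$, and put
$$
\gamma:=\left(\eta^2\nu_t^2+|\nu_y|^2\right)^{1/2},\qquad \gamma_0:=\frac{y\cdot\nu_y}{\sigma}.
$$
Note that $|\gamma_0|\leq\gamma\leq1$. The map $(t,y)\mapsto(t,\eta y)$ multiplies volume by $\eta^{n-1}$ and the area element of $\partial D$ by $\eta^{n-2}\gamma$. Hence, if $v(t,y)=u(t,\eta y)$, the numerator in \eqref{quot} for $(\Omega_D,\beta_\eta)$ equals $\eta^{n-1}a(v,v)$, where
$$
a(v,w):=\int_D\left(v_tw_t+\eta^{-2}\,\nabla_yv\cdot\nabla_yw\right)dx
+\frac1{n-1}\int_{\partial D}\gamma\,vw\,d\HH^{n-1}.
$$
We write $\|w\|:=a(w,w)^{1/2}$. We will use several times the identity
\begin{equation}\label{div}
\int_{\partial D}\gamma_0\,f\,d\HH^{n-1}=\int_D\frac{(n-1)f+y\cdot\nabla_yf}{\sigma}\,dx
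\qquad\text{for }f\in W^{1,1}(D),
\end{equation}
which is the divergence theorem for the field $(0,fy/\sigma)$.

By \eqref{subcrit}, we may fix an exponent $q>p+1$ with $(n-2)q<2n$. The following Hardy and Sobolev inequalities are the source of the uniformity in $M$.

\begin{lemma}\label{lem:hardy}
Let $D$ be $\eta$-admissible and $w\in H^1(D)$. Then,
$$
\|w/\sigma\|_{H^1(D)}+\|w/\sigma\|_{L^{p+1}(D)}+\|w/\sigma\|_{L^q(D)}\leq C\|w\|.
$$
\end{lemma}

\begin{proof}
Take $f=w^2/\sigma$ in \eqref{div}. Since $\sigma\geq1$ and $|y|\leq\sigma$ in $D$, we get
$$
(n-1)\|w/\sigma\|_{L^2(D)}^2\leq(n-1)\|w\|^2+2\|w/\sigma\|_{L^2(D)}\|w\|.
$$
Thus $\|w/\sigma\|_{L^2(D)}\leq C\|w\|$. The $H^1$ bound follows, because $0\leq\sigma'\leq1$.

For the other two bounds, it suffices to check that $D$ satisfies an interior cone condition with a cone depending only on $n$; see \cite[Theorem 4.12]{AF}. Given $x=(t,y)\in D$, choose $t'\in[1/2,M-1/2]$ and $y'$ with
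$$
|t'-t|\leq 1/2,\qquad |y'-y|\leq1,\qquad |y'|\leq\sigma(t)-1.
$$
The ball of radius $1/4$ centered at $(t',y')$ lies in the first set of \eqref{admissible}, and its center is at distance at most $3/2$ from $x$. The convex hull of $x$ and this ball is contained in $D$, and provides the cone.
\end{proof}

In particular, $\|\cdot\|$ is an equivalent Hilbert norm on $H^1(D)$. Next, we show that the weight $\gamma$ can be replaced by $\gamma_0$ in the limit. This is where the ends of the domain disappear from the energy.

\begin{lemma}\label{lem:bdry}
Let $D$ be $\eta$-admissible. Then, $\int_{\partial D}e^{-t}\,d\HH^{n-1}\leq C$ and
$$
\int_{\partial D}(\gamma-\gamma_0)\,e^{-t}\,d\HH^{n-1}\longrightarrow0
\qquad\text{as }\eta\to0,\text{ uniformly in }D.
$$
\end{lemma}

\begin{proof}
Recall that the perimeter of convex sets is monotone under inclusion. For each integer $i\geq1$, the convex set $D\cap\{t<i\}$ lies in $(0,i)\times B'_{i+1}$. Hence $\HH^{n-1}(\partial D\cap\{t<i\})\leq Ci^{n-1}$, which gives the first bound.

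The tangential gradient of $t$ on $\partial D$ has length $|\nu_y|$, and the section of $D$ at height $t$ is a convex subset of $B'_{\sigma(t)}$. From $\gamma\leq\eta+|\nu_y|$ and the coarea formula, we deduce
$$
\int_{\partial D}\gamma\,e^{-t}\,d\HH^{n-1}\leq C\eta+(n-1)\,b\int_Ie^{-t}\sigma^{n-2}\,dt.
$$
On the other hand, \eqref{div} and \eqref{admissible} give
$$
\int_{\partial D}\gamma_0\,e^{-t}\,d\HH^{n-1}\geq(n-1)\,b\int_\eta^{M-\eta}e^{-t}\,\frac{(\sigma-\eta)^{n-1}}{\sigma}\,dt.
$$
Both right-hand sides tend to $(n-1)b\int_Ie^{-t}\,dt$. Since $\gamma\geq\gamma_0$, the lemma follows.
\end{proof}

We can now identify the limit of the energy. Functions of $t$ are also regarded as functions on $D$. Along a sequence of domains, we omit the index in $a$, $\sigma$, and $\|\cdot\|$.

\begin{lemma}\label{lem:limit}
Let $\eta_j\to0$, $D_j$ be $\eta_j$-admissible, and $w_j\in H^1(D_j)$ satisfy $\|w_j\|\leq C$.

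Then, there exists $W\in H^1(I)$ such that, along a subsequence, the following holds.
\begin{itemize}
\item[(i)] $\|w_j-W\|_{L^{p+1}(D_j\cap\{t<T\})}\to0$ for every $T>0$.
\item[(ii)] If $g\in C^1(\overline I)$ satisfies $|g|+|g'|\leq Ce^{-t/2}$, and $s\geq1$, then
$$
a(w_j,g)\to b\int_I(W'g'+Wg)\,dt
\quad\text{and}\quad
\int_{D_j}\frac{w_j\,g}{\sigma^s}\,dx\to b\int_IWg\,dt.
$$
\item[(iii)] In case {\rm (A)}, \ $\liminf_j\|w_j\|^2\geq b\int_I\left((W')^2+W^2\right)dt$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z:=I\times B_1'$. Every cylinder $Z'\Subset Z$ is contained in $D_j$ for $j$ large, and $\sigma\to1$ uniformly on it. By Lemma \ref{lem:hardy}, $w_j/\sigma$ and $\partial_tw_j$ are bounded in $L^2(D_j)$, while
\begin{equation}\label{grady}
\|\nabla_yw_j\|_{L^2(D_j)}\leq C\eta_j.
\end{equation}
Thus a subsequence converges, weakly in $H^1(Z')$ and strongly in $L^2(Z')$ for every $Z'$, to a function $W=W(t)$. By lower semicontinuity $W\in H^1(I)$, and hence $W$ is bounded.

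The set $(D_j\cap\{t<T\})\setminus Z'$ has arbitrarily small measure if $Z'$, and then $j$, are large. Since $w_j$ is bounded in $L^q(D_j\cap\{t<T\})$ and $q>p+1$, we obtain (i).

In the same way, $\int_{D_j\setminus Z'}e^{-t}\,dx$ is arbitrarily small if $Z'$, and then $j$, are large. By the Cauchy--Schwarz inequality, this yields the second limit in (ii), and also
$$
\int_{D_j}g'\,\partial_tw_j\,dx\to b\int_IW'g'\,dt.
$$
It remains to treat the boundary term in $a(w_j,g)$. Since $0\leq\gamma-\gamma_0\leq2\gamma$, Lemma \ref{lem:bdry} gives
$$
\left|\int_{\partial D_j}(\gamma-\gamma_0)w_jg\,d\HH^{n-1}\right|
\leq C\|w_j\|\left(\int_{\partial D_j}(\gamma-\gamma_0)e^{-t}\,d\HH^{n-1}\right)^{1/2}\to0.
$$
At the same time, by \eqref{div} and \eqref{grady},
$$
\frac1{n-1}\int_{\partial D_j}\gamma_0\,w_jg\,d\HH^{n-1}
=\int_{D_j}\frac{w_jg}{\sigma}\,dx+O(\eta_j)\to b\int_IWg\,dt.
$$
This proves (ii).

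Finally, in case (A) we use $\gamma\geq\gamma_0$, \eqref{div} with $f=w_j^2$, and \eqref{grady} to get
$$
\|w_j\|^2\geq\int_{D_j}\left((\partial_tw_j)^2+w_j^2\right)dx-C\eta_j.
$$
Statement (iii) follows by lower semicontinuity on each $Z'$.
\end{proof}

\section{One-dimensional profiles give rise to solutions}
\label{sect:profiles}

By a {\it profile} we mean a positive function $V\in C^2(\overline I)$ such that
\begin{equation}\label{ode}
-V''+V=V^p\ \text{ in }I,\qquad V'=0\ \text{ on }\partial I,\qquad V+|V'|\leq Ce^{-t}.
\end{equation}
The last condition is void in case (A). A profile is {\it nondegenerate} if $W\equiv0$ is the only solution in $H^1(I)$ of
\begin{equation}\label{lin-ode}
-W''+W=pV^{p-1}W\ \text{ in }I,\qquad W'=0\ \text{ on }\partial I.
\end{equation}

\begin{proposition}\label{prop:lift}
Let $V$ be a nondegenerate profile, $m:=(p+1)/(p-1)$, and $\delta>0$.

Then, there exists $\eta_0>0$, depending only on $n$, $p$, $V$, and $\delta$, with the following property. For every $\eta\leq\eta_0$ and every $\eta$-admissible $D$, problem \eqref{robin} in $\Omega_D$ with parameter $\beta_\eta$ has a solution $u\in C^\infty(\overline{\Omega_D})$ such that $v(t,y):=u(t,\eta y)$ satisfies
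$$
\|\sigma^mv-V\|\leq\delta.
$$
\end{proposition}

\begin{proof}
Let $H$ be $H^1(D)$ with the norm $\|\cdot\|$. We look for a nonzero $v\in H$ with
\begin{equation}\label{weak}
a(v,\varphi)=\int_Dv_+^p\,\varphi\,dx\qquad\text{for all }\varphi\in H.
\end{equation}
Taking $\varphi$ to be the negative part of $v$ shows that any such $v$ is nonnegative. Elliptic regularity (recall that $p$ is subcritical), the strong maximum principle, and Hopf's lemma then show that the corresponding $u$ is a solution of \eqref{robin}, positive and smooth in $\overline{\Omega_D}$.

Write $v=\sigma^{-m}w$ and $\varphi=\sigma^m\psi$. Since $m(p-1)=p+1$, \eqref{weak} becomes $F(w)=0$, where $F:H\to H^*$ is given by
$$
\langle F(w),\psi\rangle:=a(\sigma^{-m}w,\sigma^m\psi)-\int_D\Big(\frac w\sigma\Big)_+^p\,\frac\psi\sigma\,dx.
$$
The weight changes the bilinear part only slightly. Indeed,
$$
a(\sigma^{-m}w,\sigma^m\psi)-a(w,\psi)
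=\int_D\left(m\sigma'\,\frac{w_t\psi-w\psi_t}{\sigma}-(m\sigma')^2\,\frac{w\psi}{\sigma^2}\right)dx,
$$
and hence, by Lemma \ref{lem:hardy} and $0\leq\sigma'\leq\eta$,
\begin{equation}\label{conj}
\left|a(\sigma^{-m}w,\sigma^m\psi)-a(w,\psi)\right|\leq C\eta\,\|w\|\,\|\psi\|.
\end{equation}
Note that $\|V\|\leq C$ by \eqref{ode} and Lemma \ref{lem:bdry}, and that $\|V\|\geq1/C$ by Lemma~\ref{lem:hardy}. By H\"older's inequality and the $L^{p+1}$ bound of Lemma \ref{lem:hardy}, $F$ is of class $C^1$ and
\begin{equation}\label{modulus}
\|F'(w)-F'(V)\|_{H\to H^*}\leq C\|w-V\|^{\min\{1,p-1\}}\qquad\text{if }\|w-V\|\leq1.
\end{equation}

\vspace{2mm}\noindent
{\it Step 1: $\|F(V)\|_{H^*}\to0$ as $\eta\to0$, uniformly in $D$.}

Take any $\eta_j\to0$, any $\eta_j$-admissible $D_j$, and any $\psi_j$ with $\|\psi_j\|\leq1$. Let $\Psi$ be the limit of a subsequence of $\psi_j$ given by Lemma \ref{lem:limit}. By \eqref{conj} and part (ii) of that lemma, applied with $g=V$ and with $g=V^p$,
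$$
\langle F(V),\psi_j\rangle\to b\int_I\left(V'\Psi'+V\Psi-V^p\Psi\right)dt=0.
$$
This proves the claim.

\vspace{2mm}\noindent
{\it Step 2: For $\eta$ small, $F'(V)$ is invertible and its inverse has norm at most $C$.}

By \eqref{conj}, for $\eta$ small $F'(V)$ is a coercive operator minus a compact one. By the Fredholm alternative, it suffices to show that $\|w\|\leq C\|F'(V)w\|_{H^*}$. If this failed, there would exist $\eta_j\to0$, $D_j$, and $w_j$ with $\|w_j\|=1$ such that, using \eqref{conj} again,
\begin{equation}\label{almost}
\left|a(w_j,\psi)-p\int_{D_j}\frac{V^{p-1}w_j\psi}{\sigma^{p+1}}\,dx\right|\leq o(1)\|\psi\|
\qquad\text{for all }\psi\in H^1(D_j).
\end{equation}
Let $W$ be given by Lemma \ref{lem:limit}. Choose $\psi=g\in C^1(\overline I)$ with bounded support. Part (ii) of the lemma shows that $W$ is a weak solution of \eqref{lin-ode}. Thus $W\equiv0$.

Now choose $\psi=w_j$ in \eqref{almost}. The integral over $\{t<T\}$ tends to zero by part~(i) of the lemma, for every $T$. The integral over $\{t\geq T\}$ is absent in case~(A) if $T>L$. In case (B), it is at most $Ce^{-(p-1)T}$ by Lemma \ref{lem:hardy}. We conclude that $\|w_j\|\to0$, a contradiction.

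\vspace{2mm}\noindent
{\it Step 3: Conclusion.}

We may assume that $\delta$ is small. By Step 2 and \eqref{modulus}, the map
$$
w\mapsto w-F'(V)^{-1}F(w)
$$
has Lipschitz constant at most $1/2$ in the ball $\{\|w-V\|\leq\delta\}$, which does not contain $0$. By Step 1, it sends this ball into itself if $\eta$ is small enough. Its fixed point $w$ gives the solution $v=\sigma^{-m}w$ of \eqref{weak}.
\end{proof}

\section{Many peaks and two ground states in a thin cylinder}
\label{sect:many}

In this section we are in case (A), and thus $\sigma\equiv1$. To separate the peaks of our solutions we need a pointwise bound.

\begin{lemma}\label{lem:sup}
Let $V$ be a profile in $(0,L)$ and $\kappa\in(0,1)$.

Then, there exists $\delta>0$, independent of $\eta$ and $D$, such that every solution $v$ of \eqref{weak} with $\|v-V\|\leq\delta$ satisfies $v\leq V+2\kappa$ in $D$.
\end{lemma}

\begin{proof}
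We use Stampacchia's truncation method. For $\ell\in[\kappa,2\kappa]$, let $\varphi:=(v-V-\ell)_+$ and $E_\ell:=\{v>V+\ell\}$. The boundary term in $a(V+\ell,\varphi)$ is nonnegative, and therefore
$$
\|\varphi\|^2=a(v,\varphi)-a(V+\ell,\varphi)
\leq\int_D(v^p\varphi-V'\varphi_t)\,dx
\leq C\int_{E_\ell}\left(\varphi^{p+1}+\varphi+|\varphi_t|\right)dx.
$$
Since $\varphi\leq|v-V|$, Lemma \ref{lem:hardy} gives $\int_D\varphi^{p+1}\,dx\leq C\delta^{p-1}\|\varphi\|^2$. For $\delta$ small we absorb this term and obtain $\|\varphi\|\leq C|E_\ell|^{1/2}$. By the $L^q$ bound in Lemma \ref{lem:hardy},
$$
(\ell'-\ell)\,|E_{\ell'}|^{1/q}\leq C|E_\ell|^{1/2}\qquad\text{for }\kappa\leq\ell<\ell'\leq2\kappa.
$$
Hence, the numbers $e_i:=|E_{(2-2^{-i})\kappa}|$ satisfy $e_{i+1}\leq C\kappa^{-q}2^{qi}e_i^{q/2}$ for $i\geq0$. As $q>2$, they tend to zero if $e_0$ is small enough. Since $e_0\leq C\delta^2/\kappa^2$, we conclude that $|E_{2\kappa}|=0$ for $\delta$ small.
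\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $L$ and $V_1,\dots,V_k$ be given by Lemma \ref{lem:periodic}, and let $D$ be the domain \eqref{smoothD}. Then $\Omega_D$ is smooth and uniformly convex and, after a translation, it has the required symmetries. By \eqref{scaling}, it is enough to prove (a) and (b) for $(\Omega_D,\beta_\eta)$ when $\eta$ is small.

We start with (a). Choose $\kappa>0$ such that
$$
\min V_i+2\kappa<1<\max V_i-2\kappa\qquad\text{for }i=1,\dots,k.
$$
For $\delta$ small, and then $\eta$ small, Proposition \ref{prop:lift} provides solutions $v_i$ with $\|v_i-V_i\|\leq\delta$. In particular $\|v_i-V_i\|_{L^2(D)}\leq C\delta$, and hence $v_1,\dots,v_k$ are different. For the same reason, $v_i>1$ somewhere in each of the $i$ slabs
$$
D\cap\{(l-1)L/i<t<lL/i\},\qquad l=1,\dots,i,
$$
since $V_i$ attains its maximum inside each of them. On the cross sections between consecutive slabs $V_i$ takes its minimum value, and thus $v_i<1$ there by Lemma~\ref{lem:sup}. It follows that $\{v_i>1\}$ has at least $i$ connected components.

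To prove (b), suppose that for some sequence $\eta_j\to0$ there are ground states which are symmetric about $t=L/2$. Write them in the variables of $D_j$, and multiply them by constants, to get functions $w_j\geq0$ with $\int_{D_j}w_j^{p+1}\,dx=1$. Let $\mathcal R$ be the one-dimensional quotient \eqref{quot1d}. For every nonzero $g\in C^1([0,L])$, minimality and Lemma \ref{lem:limit}(ii), applied to the constant sequence $g$, give
$$
\|w_j\|^2\leq\frac{a(g,g)}{\|g\|_{L^{p+1}(D_j)}^2}\longrightarrow b^{1-\frac2{p+1}}\,\mathcal R(g).
$$
We may therefore apply Lemma \ref{lem:limit} to $w_j$. Its limit $W$ is nonnegative, is symmetric about $L/2$, and satisfies
$$
b\int_0^LW^{p+1}\,dt=1,\qquad
b\int_0^L\left((W')^2+W^2\right)dt\leq b^{1-\frac2{p+1}}\inf\mathcal R.
$$
That is, $W$ minimizes $\mathcal R$. This contradicts Lemma \ref{lem:noteven}. Hence, for $\eta$ small no ground state is symmetric about $t=L/2$, and the reflection of a ground state is a different one.
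\end{proof}

\section{A second solution for every large Robin parameter}
\label{sect:large}

We now use case (B), and the fact that $\eta_0$ in Proposition \ref{prop:lift} does not depend on the length $M$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $V$ be the profile of Lemma \ref{lem:soliton}. The cylinder $Z_0:=(1/2,1)\times B'_{1/2}$ lies in every admissible domain, and $1\leq\sigma\leq2$ on it. By Lemma \ref{lem:hardy}, we can fix $\delta>0$ such that
$$
\|\sigma^mv-V\|\leq\delta\qquad\text{implies}\qquad
\|v\|_{L^2(Z_0)}\geq2^{-m-1}\|V\|_{L^2(Z_0)}.
$$
We then fix $\eta:=\min\{\eta_0,1/8\}$, with $\eta_0$ as in Proposition \ref{prop:lift}. It depends only on $n$ and $p$.

For each $M\geq1/\eta$, let $D$ be the domain \eqref{smoothD}. We obtain a solution $u$ of \eqref{robin} in $\Omega_D$, with parameter $\beta_\eta$, such that
\begin{equation}\label{lower}
\|u\|_{L^\infty(\Omega_D)}\geq c_1\qquad\text{and}\qquad\int_{\Omega_D}u^{p+1}\,dx\geq c_1,
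\end{equation}
where $c_1>0$ is independent of $M$.

Set $x_0:=(M/2,0)$ and $s:=\eta^2M/4$. By \eqref{admissible} and \eqref{thin}, the domain $\Omega_D$ contains $(M/4,3M/4)\times B'_s$ and is contained in $(0,M)\times B'_{2\eta^2M}$. Therefore,
\begin{equation}\label{balls}
B_s(x_0)\subset\Omega_D\subset B_M(x_0).
\end{equation}
Test \eqref{quot} with $\zeta((x-x_0)/s)$, for a fixed nonzero $\zeta\in C_c^\infty(B_1)$. This gives
$$
S_{\beta_\eta}(\Omega_D)\leq Cs^{\,n-2-\frac{2n}{p+1}},
$$
and the exponent is negative by \eqref{subcrit}. In view of \eqref{gs-energy} and \eqref{lower}, there exists $M_0\geq1/\eta$, depending only on $n$ and $p$, such that $u$ is not a ground state when $M\geq M_0$.

Finally, we translate $x_0$ to the origin and apply \eqref{scaling}. By \eqref{balls}, the domain $\Omega:=s^{-1}(\Omega_D-x_0)$ satisfies $B_1\subset\Omega\subset B_R$ with $R:=4/\eta^2$. The new Robin parameter is
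$$
\beta=s\beta_\eta=\frac{\eta^3M}{4(n-1)},
$$
which covers a half-line $[\beta_0,\infty)$ as $M$ ranges over $[M_0,\infty)$. The rescaled solution is not a ground state and, by \eqref{lower}, its maximum is at least $c_1s^{2/(p-1)}=c\,\beta^{2/(p-1)}$.
\end{proof}

\appendix

\section{The one-dimensional Neumann problem}

The three facts below are elementary. We include their proofs for completeness.

\begin{lemma}\label{lem:soliton}
The function
$$
V(t)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)t}2\Big)^{-\frac2{p-1}}
$$
is a nondegenerate profile in $(0,\infty)$.
\end{lemma}

\begin{proof}
A direct computation gives \eqref{ode}. Let $W\in H^1(0,\infty)$ solve \eqref{lin-ode}. Since $V'$ solves the same differential equation, the Wronskian $WV''-W'V'$ is constant. It is also integrable, and hence it vanishes. Thus $W$ is a multiple of $V'$. As $W'(0)=0$ and $V''(0)\neq0$, we get $W\equiv0$.
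\end{proof}

\begin{lemma}\label{lem:periodic}
Given $k\geq1$, there exist $L>\max\{2,\pi/\sqrt{p-1}\}$ and nondegenerate profiles $V_1,\dots,V_k$ in $(0,L)$ such that $V_i$ has minimal period $L/i$ and
$$
V_i(0)=\min V_i<1<\max V_i.
$$
\end{lemma}

\begin{proof}
For $h\in(0,1)$, let $U_h$ solve $-U''+U=U^p$ with $U_h(0)=h$ and $U_h'(0)=0$. The quantity
$$
\frac{(U')^2}2+\frac{U^{p+1}}{p+1}-\frac{U^2}2
$$
is conserved and negative. It follows that $U_h$ is positive and periodic, with minimum $h$ and with maximum larger than $1$. Its minimal period $\tau(h)$ is a smooth function of $h$, by the implicit function theorem, since $U_h''(0)=h-h^p\neq0$.

As $h\to0$, $U_h$ tends to zero uniformly on bounded intervals, and thus $\tau(h)\to\infty$. Hence the range of $\tau$ contains a half-line. By Sard's theorem, there are arbitrarily large $L$ such that, for each $i=1,\dots,k$, we have $L/i=\tau(h_i)$ for some $h_i$ with $\tau'(h_i)\neq0$. Then $V_i:=U_{h_i}$ is a profile in $(0,L)$.

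Every solution of the linearized equation with $W'(0)=0$ is a multiple of $W_i:=\partial_hU_h|_{h=h_i}$. Differentiating the identity $U_h'(i\tau(h))=0$ with respect to $h$, we find
$$
W_i'(L)=-i\,\tau'(h_i)\,(h_i-h_i^p)\neq0.
$$
Therefore $V_i$ is nondegenerate.
\end{proof}

\begin{lemma}\label{lem:noteven}
Let $L>\pi/\sqrt{p-1}$. Then, no nonnegative minimizer in $H^1(0,L)\setminus\{0\}$ of
\begin{equation}\label{quot1d}
\mathcal R(W):=\frac{\int_0^L\left((W')^2+W^2\right)dt}{\big(\int_0^L|W|^{p+1}\,dt\big)^{2/(p+1)}}
\end{equation}
is symmetric about $L/2$.
\end{lemma}

\begin{proof}
Suppose that $W$ is such a minimizer. After multiplying it by a constant, $W$ is a profile; it is positive in $[0,L]$ by uniqueness for the Cauchy problem. If $\xi\in H^1(0,L)$ is odd about $L/2$, then $\int_0^LW^p\xi\,dt=0$, and the second variation of $\mathcal R$ gives
$$
Q(\xi):=\int_0^L\left((\xi')^2+\xi^2-pW^{p-1}\xi^2\right)dt\geq0.
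$$
If $W$ is constant, then $W\equiv1$. The choice $\xi=\cos(\pi t/L)$ leads to $\pi^2/L^2\geq p-1$, against our assumption.

If $W$ is not constant, then $\xi=W'$ is odd and nonzero, solves the linearized equation, and vanishes at $0$ and $L$. Thus $Q(\xi)=0$, that is, $\xi$ minimizes $Q$ among odd functions. It must then satisfy the natural boundary condition $\xi'(0)=0$. Together with $\xi(0)=0$, this forces $\xi\equiv0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, {\it Sobolev Spaces}, second edition, Academic Press, 2003.

\bibitem{A} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, and P.-D. Thizy, {\it Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

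\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, and Y. Zhou, {\it Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{CGL} M. Chen, M. Grossi, and Q. Li, {\it Uniqueness and nondegeneracy of positive solutions to elliptic equations with Robin boundary conditions}, arXiv:2607.29461.

\bibitem{D} E. N. Dancer, {\it The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations {\bf 74} (1988), 120--156.

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg, {\it Symmetry and related properties via the maximum principle}, Comm. Math. Phys. {\bf 68} (1979), 209--243.

\bibitem{HR} J. K. Hale and G. Raugel, {\it Reaction-diffusion equation on thin domains}, J. Math. Pures Appl. {\bf 71} (1992), 33--95.

\bibitem{LX} J. Li and T. Xu, {\it Radial uniqueness and nondegeneracy for the Robin Lane--Emden equation}, arXiv:2610.27984.

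\bibitem{L} C.-S. Lin, {\it Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. {\bf 84} (1994), 13--19.

\bibitem{NT} W.-M. Ni and I. Takagi, {\it On the shape of least-energy solutions to a semilinear Neumann problem}, Comm. Pure Appl. Math. {\bf 44} (1991), 819--851.

\bibitem{ZS} Y. Zhang and L. Shi, {\it Concentrating solutions for a planar elliptic problem with large nonlinear exponent and Robin boundary condition}, Adv. Nonlinear Anal. {\bf 8} (2019), 1252--1285.

\end{thebibliography}

\end{document}
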